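# Exact amplitudes of correlation functions in a conformal invariant stochastic process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary two-point function of the Raise and Peel model in which the arches leaving a segment through its two ends have independent fugacities. Alcaraz and Rittenberg conjectured that it decays with the sum of two boundary exponents and, on numerical grounds, that its amplitude factorizes. We prove the conjectured exponent for all positive fugacities and compute the universal amplitude ratio exactly, in terms of Barnes functions. The ratio differs from one unless one of the fugacities equals one, so the amplitude does not factorize. We also obtain the conformal profile of the one-point function of the open system, with its universal prefactor. The proofs use a recent preprint on the convergence of square-lattice percolation interfaces to SLE₆.

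## 1 Introduction

Few one-dimensional stochastic processes are known to have conformal invariance. The standard example is the Raise and Peel model [1], whose configurations are Dyck paths $\{h_i\}$ or, equivalently, patterns of non-crossing arches. Alcaraz and Rittenberg [2] proposed that its stationary space correlators are those of boundary operators, even for a periodic system. Their most detailed prediction concerns

$$M(u;w_1,w_2)=\lim_{L\to\infty}\big\langle w_1^{\,h_0-h_{\min}}\,w_2^{\,h_u-h_{\min}}\big\rangle , \tag{1.1}$$

where $L$ is the size of the ring and $h_{\min}=\min(h_0,\dots,h_u)$. They conjectured that

$$M(u;w_1,w_2)\simeq C(w_1,w_2)\,u^{-\Delta(w_1)-\Delta(w_2)}, \tag{1.2}$$

with

$$\Delta(w)=\frac{36e^2-1}{24},\qquad w=\frac{2}{\sqrt3}\cos\pi e . \tag{1.3}$$

For $w>0$ one takes $0\le e<1/2$ or $e$ imaginary. Their simulations also suggested that $C(w_1,w_2)=A(w_1)A(w_2)$, where $A(w)$ is the amplitude of $\langle w^{h_i}\rangle$ on the ring and $A(1)=1$.

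We now state our results. The normalization of a lattice operator is not universal, so we fix it through $z(u;w)=M(u;w,1)$. Non-integer lengths are rounded down. For all $w,w_1,w_2,r>0$ we prove

$$\lim_{u\to\infty}\frac{z(ru;w)}{z(u;w)}=r^{-\Delta(w)} \tag{1.4}$$

and

$$\lim_{u\to\infty}\frac{M(u;w_1,w_2)}{z(u;w_1)\,z(u;w_2)}=R(w_1,w_2)
=\frac{\Phi(e_1+e_2)\,\Phi(e_1-e_2)\,\Phi(\tfrac13)\,\Phi(0)}{\prod_{i=1,2}\Phi(e_i+\tfrac16)\,\Phi(e_i-\tfrac16)} . \tag{1.5}$$

Here $e_i$ corresponds to $w_i$ through (1.3), $G$ is the Barnes function, and

$$\Phi(x)=\prod_{j=5}^{10}G\Big(\frac j6+\frac x2\Big)\,G\Big(\frac j6-\frac x2\Big). \tag{1.6}$$

In particular $M=u^{-\Delta(w_1)-\Delta(w_2)+o(1)}$. The proposed factorization would give $R\equiv1$, whereas we find $R=1$ only if $w_1=1$ or $w_2=1$. For the open system of size $L\to\infty$, with $u/L$ tending to a point of $(0,1)$, we prove

$$\langle w^{h_u}\rangle=(1+o(1))\,\frac{1+w}{2}\;z\Big(\frac{L}{2\pi}\sin\frac{\pi u}{L};\,w\Big). \tag{1.7}$$

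For equal fugacities, the exponent (1.3) was predicted by Jacobsen and Saleur [3] with Coulomb gas methods; see also [4]. The closest rigorous work is that of Jiang and Yao [5]. They found the same function in the law of the conformal radii of nested SLE₆ half-loops, and deduced the growth of the mean and variance of a passage time on the triangular lattice. Bulk amplitudes with loop fugacities are given by the imaginary DOZZ formula [6, 7]. We know of no earlier derivation of (1.5).

Our results rest on the convergence of square-lattice percolation interfaces to SLE₆, which we take from the preprint [8]. That theorem gives no rate of convergence, and we do not exclude a slowly varying factor in $z$. Eq. (1.5) shows that (1.2) holds with a constant amplitude for all pairs of fugacities if and only if it does for $w_2=1$.

In Sec. 2 we compute a two-point amplitude in the continuum, by the conformal welding method of Ang, Holden and Sun [9]. Sec. 3 recalls the model and the facts on percolation that we use. In Sec. 4 we find the one-point function of the loop gas in an arbitrary domain. Sec. 5 combines these results to prove (1.4), (1.5) and (1.7). Our conclusions are in Sec. 6.

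## 2 Conformal invariance and boundary amplitudes

Let $\mathbb H$ be the upper half-plane. We include the point $\infty$ in the real axis. An *obstacle* is a closed connected subset of $\overline{\mathbb H}$ that touches the axis.

Let $K$ be an obstacle that is not a point, and let $x\notin K$ be real. Map the component of $\mathbb H\setminus K$ adjacent to $x$ conformally onto $\mathbb H$, sending $x$ to $1$ and the maximal $K$-free arc of the axis around $x$ to $(0,\infty)$. We write $f(x,K)$ for the modulus of the derivative of this map at $x$. For example, $f(0,[r,\infty])=1/r$.

The number $4/f$ is the conformal radius of the component doubled across the axis. Hence $f$ increases when the component shrinks. By Carathéodory's theorem it is continuous in $K$ for the Hausdorff metric of the sphere.

Let $P_{a,b}$ be the law of the Brownian excursion in $\mathbb H$ from $a$ to $b$, and let

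$$\nu=\int_{a<b}\frac{da\,db}{(b-a)^2}\,P_{a,b}$$

be the conformally invariant excursion measure. The amplitude we need is

$$J(\lambda_1,\lambda_2)=\int_0^1db\;E_{b,\infty}\big[f(0,K)^{\lambda_1}f(1,K)^{\lambda_2}\big], \tag{2.1}$$

where $K$ is the excursion. Throughout this section $\lambda=(36e^2-1)/24$, and similarly for $\lambda_i$.

Put $\gamma=\sqrt{8/3}$, $Q=5/\sqrt6$ and $g(y)=\Gamma_{\gamma/2}(y/\sqrt6)$, where $\Gamma_{\gamma/2}$ is the double gamma function. The function $1/g$ is entire of order two, with zeros at $y=-2m-3n$ for integers $m,n\ge0$. The ratio $g(y)/g(y+2)$ is $\Gamma(y/3)$ times the exponential of an affine function of $y$. A sign $\pm$ in an argument denotes the product over both signs.

We show that, for $\lambda_1,\lambda_2<1/2$,

$$J(\lambda_1,\lambda_2)=\text{const}\cdot\frac{\prod_{i=1,2}g(\tfrac52\pm3e_i)\,g(\tfrac72\pm3e_i)}{g(5\pm3e_1\pm3e_2)}, \tag{2.2}$$

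with the constant fixed by $J(0,0)=1$.

*a) Known results.*

(i) The left boundary $\eta$ of the excursion is an $\mathrm{SLE}_{8/3}(0;2/3)$ [10]. Given $\eta$, the right boundary is an $\mathrm{SLE}_{8/3}(-4/3;0)$ in the domain to the right of $\eta$ [11, Proposition 14].

(ii) For an $\mathrm{SLE}_{8/3}(\rho;0)$ curve $\eta$ from $0$ to $\infty$, with $\rho>-2$ and $\lambda<2$, Theorem 1.1 of [9] gives

$$m_\rho(\lambda):=E\big[f(1,\eta)^\lambda\big]=c_\rho\,\frac{g(\tfrac72\pm3e)}{g(\tfrac{13}2+\tfrac32\rho\pm3e)} . \tag{2.3}$$

(iii) Let $\mathrm{LF}(\alpha,\alpha',\alpha'')$ be the Liouville field on $\mathbb H$ with boundary insertions at $0,1,\infty$, and put $s=(\alpha+\alpha'+\alpha'')/2$. Suppose that $\alpha,\alpha'<Q$, $|\alpha-\alpha'|<\alpha''$ and $2s>\gamma$. By the formula of Remy and Zhu [12] (see [9, Sec. 3]), the quantum length $\ell$ of the arc between $\alpha$ and $\alpha'$ has density $k(s)H(\alpha,\alpha';\alpha'')\,\ell^{2(s-Q)/\gamma-1}$. Here $k(s)>0$ depends only on $s$, and

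$$H(\alpha,\alpha';\alpha'')=\frac{\Gamma_{\gamma/2}(s-\alpha)\,\Gamma_{\gamma/2}(s-\alpha')\,\Gamma_{\gamma/2}(Q-s+\alpha'')}{\Gamma_{\gamma/2}(Q-\alpha)\,\Gamma_{\gamma/2}(Q-\alpha')\,\Gamma_{\gamma/2}(\alpha'')}. \tag{2.4}$$

(iv) Let $\mathcal M(W)$ be the two-pointed quantum disk of weight $W>4/3$, and put $\alpha_W=\gamma+(2-W)/\gamma$. Let $\mathcal T(W;\beta)$ be the surface described by the Liouville field with insertions $\alpha_W,\alpha_W,\beta$. The following facts are proved in [9, 13].

- For $W<10/3$, the length of one side of $\mathcal M(W)$ has density proportional to $\ell^{-3W/4}$.
- Marking a point on one side according to quantum length gives a multiple of $\mathcal T(W;\gamma)$.
- Welding $\mathcal M(W_1)$ to $\mathcal M(W_2)$ gives a multiple of $\mathcal M(W_1+W_2)$ with an independent $\mathrm{SLE}_{8/3}(W_1-2;W_2-2)$.

With a third insertion $\beta=(5-6e)/\sqrt6$, the welding identity becomes [9, Sec. 4]

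$$\mathrm{Weld}\big(\mathcal T(2;\beta),\mathcal M(W)\big)=c_W\;\mathcal T(W+2;\beta)\otimes f(-1,\eta)^{\lambda}\,\mathrm{SLE}_{8/3}(0;W-2)(d\eta). \tag{2.5}$$

The curve runs from $0$ to $\infty$, the insertion $\beta$ is at $-1$, and $c_W$ does not depend on $\beta$.

*b) A welding with one insertion on each side.*

Let $\beta_i=(5-6e_i)/\sqrt6$, and let $P_b$ be the law of $\mathrm{SLE}_{8/3}(0;2/3)$ from $b\in(0,1)$ to $\infty$. We claim that

$$\mathrm{Weld}\big(\mathcal T(2;\beta_1),\mathcal T(\tfrac83;\beta_2)\big)=c\;\mathrm{LF}(\beta_1,\beta_2,0)\otimes f(0,\eta)^{\lambda_1}f(1,\eta)^{\lambda_2}\,db\,P_b(d\eta), \tag{2.6}$$

with $c$ independent of $\beta_1$ and $\beta_2$.

First take $\beta_1=\beta_2=\gamma$. Welding $\mathcal M(2)$ to $\mathcal M(8/3)$ gives $\mathcal M(14/3)$. Since $\alpha_{14/3}=0$, the ends of the curve carry no insertion. Mark a point on each side according to quantum length, and place the ends at $0,\infty$ and the marks at $-t,1$. By the Girsanov rule for adding a marked point [9, Sec. 2], we get a multiple of the Liouville field with insertions $\gamma$ at $-t$ and $1$, integrated against $dt$.

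Now apply the map $x\mapsto(x+t)/(1+t)$. Each insertion $\gamma$ has dimension one, so the measure acquires the factor $(1+t)^{-2}$. The curve now starts at $b=t/(1+t)$, and $dt/(1+t)^2=db$. This is (2.6) for $\beta_1=\beta_2=\gamma$.

The insertions are changed as in the proof of (2.5). Uniformize one piece by the map that defines $f$, and let $\phi_\varepsilon$ be the average of its field over the semicircle of radius $\varepsilon$ around the mark. Multiply both sides of the identity by $\varepsilon^{(\beta^2-\gamma^2)/4}e^{(\beta-\gamma)\phi_\varepsilon/2}$.

On the left, Girsanov's theorem changes the insertion from $\gamma$ to $\beta$ outside the semicircle. On the right, given $\eta$, the variable $\phi_\varepsilon$ is an average of the welded field at scale $\varepsilon/f$, minus $Q\log f$. We therefore get the same change of insertion together with the factor

$$f^{(\beta^2-\gamma^2)/4-Q(\beta-\gamma)/2}=f^{\lambda}.$$

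The two semicircles lie in different pieces, so both marks can be treated at once. Letting $\varepsilon\to0$ gives (2.6).

*c) Evaluation of the amplitude.*

Take $1/6<e_2<e_1<1/2$. The conditions in (iii) then hold for every arc used below. By (i), the total mass of the measure on curves in (2.6) is $J(\lambda_1,\lambda_2)/m_{-4/3}(\lambda_2)$.

Consider the length of the outer arc of $\mathcal T(2;\beta_1)$ that joins its mark to the end $\infty$ of the curve. Its law in the welding depends on the other piece only through the density of that piece's length along the curve. For $\mathcal T(8/3;\beta_2)$ this density is proportional to $\ell^{-3/4-3e_2/2}$, by (iii). The disk $\mathcal M(W)$ with $W=1+2e_2$ has the same density, up to a factor depending only on $e_2$.

For this $W$ we have $\alpha_{W+2}=\beta_2/2$. Comparing the law of the length in (2.5) and in (2.6) gives

$$J(\lambda_1,\lambda_2)\,H(\beta_1,0;\beta_2)=c(e_2)\,m_{2e_2-1}(\lambda_1)\,H(\beta_1,\tfrac{\beta_2}2;\tfrac{\beta_2}2).$$

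The factors $k(s)$ have cancelled because both triples have the same sum. Inserting (2.3) and (2.4),

$$J(\lambda_1,\lambda_2)=c'(e_2)\,\frac{g(\tfrac72\pm3e_1)}{g(5+3e_2\pm3e_1)}\cdot\frac{g(\tfrac52\pm3e_1)}{g(5-3e_2\pm3e_1)} . \tag{2.7}$$

Both factors $f$ in (2.1) are at least one, and $E_{b,\infty}f(0,K)^\lambda=b^{-\lambda}m_{2/3}(\lambda)$. By the Cauchy–Schwarz inequality, $J$ is finite for $\lambda_1,\lambda_2<1/2$, and hence real analytic there.

The quotient of the two sides of (2.2) is thus analytic in this region. By (2.7) it does not depend on $\lambda_1$ on an open set, and therefore does not depend on $\lambda_1$ anywhere. It is also symmetric, so it is constant. This proves (2.2).

We need two consequences. For $e_2=1/6$, the shift relation of $g$ makes (2.2) proportional to $\Gamma(\frac56\pm e)\Gamma(\frac76\pm e)$. The reflection formula then gives

$$J(\lambda,0)=\frac{4\sqrt3\,\pi\,\lambda}{1-2\cos2\pi e}. \tag{2.8}$$

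Next, for $\lambda_1<\lambda_2<1/2$,

$$\int_{a<0<b<1}f(0,K)^{\lambda_1}f(1,K)^{\lambda_2}\,d\nu=\frac{J(\lambda_1,\lambda_2)}{\lambda_2-\lambda_1}. \tag{2.9}$$

To see this, apply the Möbius map that fixes $0$ and $1$ and sends $a$ to $\infty$. Its derivatives at $0$ and $1$ are $1/t$ and $t$, where $t=|a|/(1+|a|)$. The integral becomes $J\int_0^1t^{\lambda_2-\lambda_1-1}dt$.

## 3 The Raise and Peel model and percolation

The process has Hamiltonian $\sum_i(1-e_i)$, where the $e_i$ now denote the Temperley–Lieb generators with loop weight one. It acts on arch patterns of an even number $L$ of sites. The height $h_i$ is the number of arches over the link $i$.

The stationary state has a well-known geometric description [1, 14]. Cover a half-infinite cylinder with unit square tiles. Each tile carries two quarter circles joining the midpoints of its sides, in one of the two possible ways, chosen independently with probability $1/2$. The transfer matrix of this loop gas commutes with the Hamiltonian, so the strands starting on the rim form a stationary arch pattern. For the open system one uses a half-strip whose sides are closed by half-loops.

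As $L\to\infty$ the cylinder becomes $\mathbb H$. We put the links at the integers. Then

$$M(u;w_1,w_2)=E\big[w_1^{N_1}w_2^{N_2}\big], \tag{3.1}$$

where $N_1$ and $N_2$ count the arches joining $(0,u)$ to $(-\infty,0)$ and to $(u,\infty)$ respectively.

For disjoint obstacles, let $N(K,K')$ be the number of arches that separate them and meet neither. Thus $z(u;w)=E\,w^{N(0,[u,\infty])}$. We write $B_s=[-s,s]\times[0,s]$, and $B_s^c$ for the closure of its complement in the half-plane.

Colour the corners of the tiles like a chessboard, and declare open the diagonal of each tile that the strands do not cross. This gives critical bond percolation on the square lattice, and the strands are its interfaces. Each strand has one colour on each side. We use four properties.

**(P1)** Given that a path $\sigma$ is an arch, the tiles it does not visit are independent and fair. The strands on its two sides are therefore conditionally independent. Two arches that share a tile have no arch between them. These statements follow directly from the construction.

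**(P2)** The standard crossing estimates hold [15, 16].

- For large $s$, the half-annulus $B_{2s}\setminus B_s$ contains an arch around $0$ with probability at least $c>0$.
- A strand crosses an annulus whose radii have ratio $\varepsilon$ with probability at most $C\varepsilon^c$.
- Follow a strand until it first comes within distance $\varepsilon s$ of a fixed connected set of diameter at least $s$. Given its past, the probability that it then travels a distance $s$ without touching that set is at most $C\varepsilon^c$.
- The three-arm exponent at a straight boundary is $2$.

**(P3)** For fixed $\delta>0$, the number of strands with a piece of diameter at least $\delta s$ in a box of side $s$ has all exponential moments, uniformly in $s$. This follows from Aizenman's Gaussian tail bound for the number of crossing clusters [17], applied to a bounded number of rectangles.

**(P4)** Take a bounded Jordan domain with two marked boundary points, and lattice polygons whose marked boundaries converge uniformly to it. The interface between the two boundary conditions converges in law to chordal SLE₆, in the uniform metric on curves. Cardy's formula holds as well. These are Theorem 1.1(i), for $q=1$, and Theorem 1.2 of [8].

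## 4 The arches of the loop gas

Fix an obstacle $K$ not containing $0$. The arches that separate $0$ from $K$ are linearly ordered. Give each possible such arch $\sigma$ a weight $v(\sigma)\in[1/V,V]$.

Let $Z_m$ be the mean of the product of the weights of the arches separating $B_m$ from $K$, where $B_0=\{0\}$. Let $\tilde P_m$ be the probability measure obtained by tilting with this product. When $K=B_s^c$ and $v\equiv w$, we write $Z_m=Y(m,s)$.

In a) and b) we also allow $K$ to be a fixed arch, with the measure conditioned on its presence. Constants there depend only on $V$. The sign $\asymp$ denotes equality up to such constants.

*a) Decoupling at one scale.*

Suppose that $K$ lies outside $B_{2s}$. The arches separating $0$ from $K$ fall into three consecutive groups: the list $I_s$ of those inside $B_s$, a number $S$ of arches that cross its boundary, and the list $O_s$ of those disjoint from $B_s$. The two lists use disjoint sets of tiles, so they are independent. We claim that

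$$E\big[V^{S}\mid I_s,O_s\big]\le C . \tag{4.1}$$

We may assume $S\ge2$. Condition also on the first and last arches of the middle group. This says nothing about the unvisited tiles between those two arches. By (P1), all but at most four arches of the middle group use only these tiles.

Each middle arch surrounds either $0$ or $K$, so it has a piece of diameter at least $s$ in $B_{2s}$. Complete the unvisited tiles to a fresh configuration and apply (P3). This proves (4.1).

By Jensen's inequality, the conditional mean weight of the middle group is also bounded below. Hence, under $\tilde P_m$, the law of $(I_s,O_s)$ is comparable to the product of the laws of $I_s$ and $O_s$, each tilted by its own weight. Likewise, $Z_m$ is comparable to the product of their mean weights.

*b) Loss of memory.*

Suppose that $K$ lies outside $B_n$ and that $v=w$ for all arches inside $B_n$. Let $m_0\le m\le n/4$, where $m_0$ is a large constant. We claim that, for $0\le\tau<1$ and under either $\tilde P_0$ or $\tilde P_m$,

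$$\tilde E\big[\tau^{N(B_m,B_n^c)}\big]\le C(m/n)^c, \tag{4.2}$$

with constants that may depend on $\tau$. We also claim that

$$\frac{Z_0}{Z_m}=\big(1+O((m/n)^c)\big)\,\frac{Y(0,n)}{Y(m,n)} . \tag{4.3}$$

The proof is a coupling argument of the kind used in [18, 19]. Consider the scales $s=2^jm$ with $2m\le s\le n/2$. Let $X_s$ be the outermost arch of $I_s$ if it avoids $B_{s/2}$, and let $X_s=\emptyset$ otherwise. Note that $X_s$ is a function of $O_{s/2}$.

By a), the conditional law of $I_s$ given $O_s$ is at least $c\,\pi_s$, where $\pi_s$ is the law of $I_s$ tilted by its own weight. This law does not depend on $K$. Applying a) at the scale $s/2$ with the obstacle $B_s^c$, and using (P2) and (P3), we get $\pi_s(X_s\ne\emptyset)\ge c$. So when the lists $O_s$ are revealed for decreasing $s$, each half-annulus contains an arch with conditional probability bounded below. This gives (4.2).

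For (4.3), sample the given system and the system $(B_n^c,\,v\equiv w)$, each under its measure $\tilde P_m$, by revealing the lists $O_s$ and $O'_s$ for decreasing $s$. At each step they can be coupled so that $X_s=X'_s\ne\emptyset$ with probability at least a constant. Once this happens, (P1) allows us to make all the arches inside the common arch identical. The probability that it never happens is $O((m/n)^c)$.

Now $Z_0/Z_m=\tilde E_m[\Psi]$, where $\Psi$ is the product of the weights of the arches that meet $B_m$. If the coupling succeeds, $\Psi$ is the same in both systems. Failure is decided once $O_m$ and $O'_m$ are known. By a), the conditional mean of $\Psi$ given these lists is $\asymp Y(0,m)$, and so is its unconditional mean. Failure therefore causes a relative error $O((m/n)^c)$, which proves (4.3).

*c) Conformal invariance of the number of arches.*

Suppose that $K_n/n$ and $K_n'/n$ converge, in the Hausdorff metric of the sphere, to disjoint obstacles $K$ and $K'$ that are not points. We claim the following.

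- $N(K_n,K_n')$ converges in law, with all exponential moments.
- The limit depends only on the extremal distance between $K$ and $K'$ in $\mathbb H$, and decreases stochastically with it.
- Given $N\ge1$, the colour on the $K'$ side of the last arch is asymptotically uniform.
- There is a constant $\theta>0$ such that

$$\lim E\,N(K_n,K_n')=\theta\,\nu(K,K'), \tag{4.4}$$

where $\nu(K,K')$ is the mass of the excursions that separate $K$ from $K'$ and avoid both.

The linear law (4.4) has an analogue on the triangular lattice [20], and the link between SLE₆ excursions and Brownian excursions is classical [11, 21].

By (P3), exponential moments follow from convergence in law. We first treat obstacles bounded by finitely many horizontal and vertical segments, with their natural lattice approximations. The region between them is a quadrilateral with two sides on the axis. By (P2) we may truncate it at a large distance.

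Give one colour to the side on $K$ and to one side on the axis, and the other colour to the remaining two sides. An arch joining the two sides on the axis is then adjacent to both boundary clusters. So the arches we count are exactly the excursions of the interface between these two sides.

By (P2), with high probability the interface stays away from the other two corners, and every close approach to a side is accompanied by a nearby contact. Thus (P4) implies that the number and directions of these excursions converge to those of SLE₆, as in [5, 22]. The limit is conformally invariant. A translation by one site exchanges the colours without changing the limit, so the colour is uniform.

Now take $K$ and $K'$ to be intervals of the axis. Then $N$ counts the arches joining the two complementary intervals, and is additive when one of those is subdivided. The same is true of $\nu(K,K')$, which is a continuous, strictly decreasing function of the extremal distance. The limiting mean is therefore a monotone additive function of $\nu(K,K')$, which gives (4.4). This realization also shows that the limit law is monotone in the extremal distance. Since its mean is continuous, the law is continuous too.

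Finally, let the obstacles be arbitrary. Enlarge $K$ and $K'$ to obstacles of the first kind that contain them in their interiors and lie within distance $\varepsilon$ of them. The extremal distance converges as $\varepsilon\to0$. It remains to show that the mean number of arches lost in this enlargement tends to zero, when $n\to\infty$ and then $\varepsilon\to0$.

Two arcs of the axis join $K$ to $K'$. By (P2) and (P3), we may discard the arches that leave a large disk or pass within $\delta n$ of an endpoint of these arcs. For large $n$, the remaining arches end on the two arcs, at distance at least $dn$ from $K_n\cup K_n'$. Here $d>0$ does not depend on $\varepsilon$.

Follow a strand from such an endpoint until it first comes within $C\varepsilon n$ of $K_n\cup K_n'$. By (P3), the mean number of strands that get this far is bounded independently of $\varepsilon$. A lost arch must then travel a further distance $dn/2$ without touching the obstacle. By (P2) this has conditional probability $O((\varepsilon/d)^c)$. This completes the proof of the claims.

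*d) The one-point function in an arbitrary domain.*

For each $w>0$ there is a number $\lambda(w)$ with the following properties. Suppose $K_n/n\to K$, where $K$ is not a point and $0\notin K$. Then

$$\frac{E\,w^{N(0,K_n)}}{z(n;w)}\longrightarrow f(0,K)^{\lambda(w)} . \tag{4.5}$$

If each $K_n$ is a possible arch, then

$$\frac{E\big[w^{N(0,K_n)}\mid K_n\text{ is an arch}\big]}{z(n;w)}\longrightarrow\frac{1+w}2\,f(0,K)^{\lambda(w)} . \tag{4.6}$$

Let $\zeta(\ell)$ be the limit of $E\,w^N$ at extremal distance $\ell$, which is monotone by c). Let $\ell_\varepsilon(K)$ be the extremal distance from $B_\varepsilon$ to $K$. Apply (4.3) with $m=\lfloor\varepsilon n\rfloor$ to $K_n$ and to $[n,\infty]$. Every limit point of the ratio in (4.5) then equals

$$\big(1+O(\varepsilon^c)\big)\,\frac{\zeta(\ell_\varepsilon(K))}{\zeta(\ell_\varepsilon([1,\infty]))}.$$

Since $\varepsilon$ is arbitrary, the ratio has a finite positive limit $F(K)$.

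The function $F([r,\infty])=\lim z(rn;w)/z(n;w)$ is monotone and multiplicative in $r$, so it is a power $r^{-\lambda(w)}$. The uniformizing map is nearly linear near $0$, and therefore

$$\pi\ell_\varepsilon(K)=-\log\big(\varepsilon f(0,K)\big)+\text{const}+o(1)\qquad(\varepsilon\to0).$$

Since $\zeta$ is monotone, $F(K)$ lies between $F([r,\infty])$ and $F([r',\infty])$ whenever $r<1/f(0,K)<r'$. This proves (4.5).

For (4.6), let $\hat K_n$ be the union of the tiles visited by $K_n$. By (P1), $N(B_m,\hat K_n)$ has its unconditioned law, and $N(B_m,K_n)$ exceeds it by $0$ or $1$. When $N(B_m,\hat K_n)\ge1$, the excess is $0$ exactly when the last arch and $K_n$ face each other with the same colour. By c), the excess contributes the factor $(1+w)/2$ in the limit.

The event $N(B_m,\hat K_n)=0$ has relative weight $O(\varepsilon^c)$, by (4.2). Applying (4.3) to both $K_n$ and $\hat K_n$ removes the cutoff $m$, and (4.6) follows from (4.5).

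We also need three properties of the exponent:

$$\lambda\text{ is strictly decreasing},\qquad \lambda(1)=0,\qquad\lim_{w\to0}\lambda(w)=\tfrac13 . \tag{4.7}$$

For $w_2<w_1$, the ratio $z(n;w_2)/z(n;w_1)$ is a tilted mean of $(w_2/w_1)^{N_1}$. It is $O(n^{-c})$ by (4.2), which gives the first property. The second is clear.

For the third, take $w<1$ and $r\ge2$. By a) and by independence,

$$c(w)\,Y(n,rn)\le\frac{Y(0,rn)}{Y(0,n)}\le Y(n,rn).$$

The middle term tends to $r^{-\lambda(w)}$. The half-annulus contains no arch around $0$ exactly when a path of one of the two colours crosses it radially. By Cardy's formula, the limiting probability $p_r$ of this event is of order $r^{-1/3}$. The limit of $Y(n,rn)$ is at least $p_r$, and tends to $p_r$ as $w\to0$. The left inequality gives $\lambda(w)\le1/3$, and the right one gives $\liminf_{w\to0}\lambda(w)\ge1/3$.

## 5 Correlation functions in the stationary state

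*a) Periodic boundary conditions.*

Take $w_1>w_2$, and put $\tau=w_2/w_1$ and $\lambda_i=\lambda(w_i)$. Order the $N=N_1+N_2$ arches separating $0$ from $u$ as $\sigma_1,\dots,\sigma_N$, starting from $0$. The first $N_1$ of them have weight $w_1$, and the others have weight $w_2$. Let $\tilde P$ be the corresponding tilted measure.

Let $\mathcal A_\delta$ be the set of possible arches that separate $B_{\delta u}$ from $(u+B_{\delta u})\cup[u,\infty]$ and avoid both. The indices $k$ with $\sigma_k\in\mathcal A_\delta$ form an interval $p<k\le q$, with $q\le N_1$. We set $p=q=0$ if the interval is empty. The key identity is the telescoping sum

$$(w_1-w_2)\sum_{k=p+1}^{q}w_1^{k-1}w_2^{N-k}=w_1^{N_1}w_2^{N_2}\big(\tau^{N_1-q}-\tau^{N_1-p}\big). \tag{5.1}$$

Apply (4.2) at both $0$ and $u$. With $\tilde P$-probability $1-O(\delta^c)$, each of the two points is surrounded by an arch lying between the scales $\delta u$ and $u/2$. On this event $q=N_1$ and $q-p\ge N(B_{\delta u},B^c_{u/2})$. Using (4.2) once more, the tilted mean of the last factor in (5.1) is $1-O(\delta^c)$.

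On the left of (5.1), $k-1$ and $N-k$ count the arches on the two sides of $\sigma_k$. These numbers are conditionally independent by (P1). Taking expectations,

$$\big(1-O(\delta^c)\big)M=(w_1-w_2)\sum_{\sigma\in\mathcal A_\delta}P(\sigma)\,E\big[w_1^{N(0,\sigma)}\mid\sigma\big]\,E\big[w_2^{N(u,\sigma)}\mid\sigma\big], \tag{5.2}$$

where $P(\sigma)$ is the probability that $\sigma$ is an arch.

The sets $\sigma/u$ with $\sigma\in\mathcal A_\delta$ stay away from $0$ and $1$, and their diameters are bounded below. By compactness, (4.6) applies to them uniformly. The product of the two conditional means is therefore

$$(1+o(1))\,z(u;w_1)\,z(u;w_2)\,\frac{(1+w_1)(1+w_2)}4\,f(0,\sigma/u)^{\lambda_1}f(1,\sigma/u)^{\lambda_2}.$$

Consider the measures that give mass $P(\sigma)$ to the set $\sigma/u$, for $\sigma\in\mathcal A_\delta$. They have bounded total mass and live on a compact space. Let $K\supset B_\delta$ and $K'\supset(1+B_\delta)\cup[1,\infty]$ be disjoint obstacles. By (4.4) and the continuity of $\nu(K,K')$, any limit measure gives mass $\theta\nu(K,K')$ to the sets that separate $K$ from $K'$ and avoid both.

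As in [10], these events are closed under intersection and determine the two components adjacent to $0$ and $1$. The pair $(f(0,\cdot),f(1,\cdot))$ is continuous, so its distribution converges to its distribution under $\theta\nu$, restricted in the same way.

Let $u\to\infty$ and then $\delta\to0$ in (5.2). By (4.7) we have $\lambda_1<\lambda_2\le1/3$, so (2.9) applies and gives

$$\lim_{u\to\infty}\frac{M(u;w_1,w_2)}{z(u;w_1)z(u;w_2)}=\theta\,\frac{(1+w_1)(1+w_2)}4\;\frac{w_1-w_2}{\lambda_2-\lambda_1}\;J(\lambda_1,\lambda_2). \tag{5.3}$$

By reflection symmetry, this holds whenever $w_1\ne w_2$.

Eq. (5.3) determines the exponent. For $w_2=1$ its left side equals one. Writing $\lambda(w)=(36e^2-1)/24$ and using (2.8), we find

$$1-w^2=\frac{1-2\cos2\pi e}{2\sqrt3\,\pi\theta}.$$

As $w\to0$ we have $e\to1/2$ by (4.7), so $\theta=\sqrt3/(2\pi)$. The equation becomes $3w^2=4\cos^2\pi e$. Hence $\lambda(w)=\Delta(w)$, and (1.4) is proved.

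It also determines the amplitude. By (1.3), the quotient $(w_1-w_2)/(\lambda_2-\lambda_1)$ is a constant times the product of $\sin(\pi x/2)/x$ over $x=e_1\pm e_2$. Inserting (2.2), the right side of (5.3) takes the form

$$a(w_1)\,a(w_2)\,\varphi(e_1+e_2)\,\varphi(e_1-e_2),\qquad \varphi(x)=\frac{\sin(\pi x/2)}{x\;g(5\pm3x)},$$

for a continuous function $a$.

The function $\varphi$ is even and entire of order two. Its zeros are at $3x=\pm k$ for positive integers $k$, and their multiplicities $d_k$ have the generating function

$$\sum_k d_k\,y^k=\frac{y^6}{1-y^6}+\frac{y^5}{(1-y^2)(1-y^3)}=\frac{y^5}{(1-y)(1-y^6)} .$$

Thus $d_k=\lfloor(k+1)/6\rfloor$. These are exactly the zeros of $\Phi$ in (1.6). By Hadamard's theorem, $\varphi/\Phi$ is a constant times $\exp(c'x^2)$, which can be absorbed into $a$. The limit equals one when $w_2=1$, and this condition fixes $a$. We obtain (1.5) for $w_1\ne w_2$.

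To include $w_1=w_2$, apply (4.3) with $m=\lfloor\varepsilon u\rfloor$ to both $M$ and $z(u;w_1)$. Up to a factor $1+O(\varepsilon^c)$, their ratio is unchanged if we give weight one to the arches meeting $B_m$. This holds uniformly for $w_1$ near $w_2$.

After this cutoff, the derivative of the logarithm of either function with respect to $\log w_1$ is the tilted mean of $N(B_m,[u,\infty])$. None of these arches lies inside $u+B_{u/4}$. By (4.1) at the point $u$, together with (P3), both means are bounded by a constant depending on $\varepsilon$ but not on $u$. The ratio in (1.5) is thus asymptotically equicontinuous in $w_1$. Since $R$ is continuous, (1.5) holds on the diagonal too.

We now test the factorization. Put $\Delta_i=\Delta(w_i)$ and

$$\Pi_k(x,y)=k^2(k^2-1-12x-12y)+36(x-y)^2 .$$

Then $\Pi_k(\Delta_1,\Delta_2)$ is the product of $k^2-9x^2$ over $x=e_1\pm e_2$. The Hadamard product for $\Phi$ gives

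$$R(w_1,w_2)=\prod_{k\ge5}\left[\frac{\Pi_k(\Delta_1,\Delta_2)\,\Pi_k(0,0)}{\Pi_k(\Delta_1,0)\,\Pi_k(0,\Delta_2)}\right]^{\lfloor(k+1)/6\rfloor}. \tag{5.4}$$

All the $\Pi_k$ are positive because $\Delta_i<1/3$. In each bracket, the numerator minus the denominator equals

$$-72\,\Delta_1\Delta_2\,\big[k^2(k^2-1)+2(k^2-3\Delta_1)(k^2-3\Delta_2)\big].$$

Hence $1-R$ has the sign of $\Delta_1\Delta_2$, and it vanishes only if $w_1=1$ or $w_2=1$.

For small exponents, (5.4) gives

$$\log R\simeq-\big[\psi'(\tfrac23)-\psi'(\tfrac56)\big]\Delta_1\Delta_2\approx-0.90\,\Delta_1\Delta_2,$$

where $\psi'$ is the trigamma function. For the two pairs of fugacities displayed in [2], this term is below one percent. This may explain why the simulations suggested factorization.

There is an independent check, which is not used in the proof. As $w_1,w_2\to0$, Eq. (1.5) tends to $1/(2c_0)\approx0.883$, where $c_0=3\Gamma(2/3)/\Gamma(1/3)^2$ is the amplitude of Cardy's formula at small cross-ratio. At zero fugacity the three correlators in (1.5) are connection probabilities. Cardy's formula suggests the ratio $1/c_0$ for even $u$, while the ratio vanishes for odd $u$. Our limit is the average of the two.

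The argument of Sec. 4a also applies on the cylinder, with $s=\lfloor L/4\rfloor$. There the number of arches in $O_s$ has bounded exponential moments, by (P3). So the one-point function on the ring satisfies

$$\langle w^{h_i}\rangle\asymp Y(0,s)\asymp z(L;w)=L^{-\Delta(w)+o(1)} .$$

*b) Open boundary conditions.*

Let $K$ be the closure of the complement of the half-strip $0<\operatorname{Re}x<L$ in $\mathbb H$. An arch that uses one of the half-loops on the sides borders the region of height zero. Among the arches over the link $u$, only the outermost one can do so. Thus $h_u$ exceeds $N(u,K)$ by $0$ or $1$, and the excess is fixed by the colours.

The sides of the strip therefore act exactly like the tiles of a fixed arch, and the proof of (4.6) applies unchanged. The map $x\mapsto-\cos(\pi x/L)$ sends the half-strip to $\mathbb H$ and its base to $(-1,1)$. It gives

$$f(u,K)=\frac{2\pi}{L\sin(\pi u/L)} .$$

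Together with (1.4), this proves (1.7). The profile $(L\sin(\pi u/L))^{-\Delta}$ predicted in [2] thus holds for the whole family of operators $w^{h}$, with the same exponent as in the periodic system.

## 6 Conclusions

Using the scaling limit theorem of [8], we have shown that the height operators of the Raise and Peel model behave as boundary operators of dimension $\Delta(w)$ for every $w>0$. Their one-point functions are conformally covariant in arbitrary simply connected domains. The two-fugacity correlator has the exponent conjectured in [2], but its amplitude is not a product. The exact correction is (1.5), or equivalently (5.4).

The computation is possible because of the telescoping identity (5.1). It reduces a correlator involving many arches to a sum over a single arch, whose two sides become those of a Brownian excursion.

Several questions remain open. We have not proved that $u^{\Delta(w)}z(u;w)$ converges; by our method this would require a rate in (P4). The amplitude of the one-point function on the ring is determined here only up to constants. The case of zero fugacity, where the parity of $u$ can matter, and the time-dependent correlators are not treated.
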